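\documentclass[12pt,onecolumn,draftcls]{IEEEtran}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dens}{\operatorname{dens}}

\begin{document}

\title{On the density of Lee codes: A quantitative Golomb-Welch theorem and the non-existence of diameter perfect codes in large dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Golomb-Welch conjecture, recently proved by Chen, Huang and Luo, asserts that no Lee code in $\Z^n$ correcting $e\geq 2$ errors attains the sphere-packing bound when $n\geq 3$. Their theorem gives no rate for the loss in density. For linear codes it says that the index exceeds the size of the Lee ball by at least $1$. We prove that for every $e\geq 3$ the relative loss is at least $c_e/n^2$, and at least $c_e/n$ unless $2n\equiv 0,\pm1 \pmod{e+1}$. Hence the index of a linear code exceeds the size of the ball by at least a constant times $n^{e-2}$, respectively $n^{e-1}$. The proof also applies to every even minimum distance $d\geq 10$. It shows that diameter perfect Lee codes with such a distance, linear or not, exist in at most finitely many dimensions. Outside the same three residue classes we also obtain a gap of order $1/n$ for coverings by Lee balls.
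\end{abstract}

\section{Introduction and Preliminaries}

The Lee weight of $x\in\Z^n$ is $|x|=|x_1|+\cdots+|x_n|$, and the Lee distance between $x$ and $y$ is $|x-y|$. We write $B^n(e)=\{x\in \Z^n:|x|\leq e\}$ and $k(n,e)=\#B^n(e)$. A \emph{code of distance $d$} is a set $C\subseteq\Z^n$ whose points are at mutual distance at least $d$. Its density is
$$\dens(C)=\limsup_{L\to\infty}\frac{\#(C\cap[-L,L]^n)}{(2L+1)^n}.$$
The code is \emph{linear} if it is a subgroup, and then $\dens(C)=1/[\Z^n:C]$. For $q\geq d$, a code of Lee distance $d$ in $\Z_q^n$ lifts to a code of distance $d$ in $\Z^n$ with the same density, so our bounds apply to these codes too.

Let $V(n,d)$ be the size of the ball $B^n(e)$ if $d=2e+1$, and the size of the double ball $B^n(e)\cup(B^n(e)+(1,0,\ldots,0))$ if $d=2e+2$. These sets have diameter $d-1$, so their translates by the words of a code of distance $d$ are disjoint. Therefore the \emph{gap}
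$$\gamma_d(C)=1-V(n,d)\dens(C)$$
is non-negative. When the translates tile $\Z^n$ the gap is zero, and $C$ is called \emph{perfect} ($d$ odd) or \emph{diameter perfect} ($d$ even).\\

Golomb and Welch \cite{GW70} constructed perfect codes for $n\leq 2$ and for $e=1$, and conjectured that no other parameters occur. Radii which are large with respect to $n$ were excluded by Post \cite{Post75}, Lepist\"o \cite{Lep81}, and Horak and Kim \cite{HK18}. For a fixed radius, most work concerned linear codes. Zhang and Ge \cite{ZG17} found an arithmetic obstruction for $e=3,4$. Qureshi \cite{Q18} proved that for each $e$ in a set of radii of density $1$, all of them at least $3$, linear perfect codes are absent from infinitely many dimensions. Leung and Zhou \cite{LZ20} settled the linear case for $e=2$, and Xiao and Zhou \cite{XZ26} developed Qureshi's polynomial criterion further. Chen, Huang and Luo then proved the conjecture, for lattices in \cite{CHLa} and in general in \cite{CHLb}. We record the following consequence of their work.

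\begin{theorem}[{\cite[Corollary 1.2]{CHLb}}]\label{ThCHL}
For $n\geq3$ and $e\geq2$ there is $\eps_{n,e}>0$ such that every code of distance $2e+1$ in $\Z^n$ has gap at least $\eps_{n,e}$.
\end{theorem}

The constant $\eps_{n,e}$ comes from a compactness argument, and no rate in $n$ is given. For linear codes the bound stated in \cite{CHLb} is $[\Z^n:C]\geq k(n,e)+1$. The case of equality has been studied for $e=2$ by Zhou and Zhou \cite{ZZ22}. Less is known for even distances. Etzion \cite{Etz11} asked whether there are diameter perfect codes with $n\geq 3$ and $d>4$ besides the known one with $(n,d)=(3,6)$, and Horak and AlBdaiwi \cite{HA12} conjectured that there are none. Zhang and Ge \cite{ZG23} showed that for $d=6$ and $n\geq3$, linear ones exist exactly when $n=3$ or $n=11$. We know of no earlier result which excludes all large dimensions for a fixed even $d\geq8$.

In this paper we prove that, for $d=7$ and for every $d\geq9$, all codes of distance $d$ in large dimensions satisfy
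$$\gamma_d(C)\geq c_d/n^2 .$$
Outside three residue classes we obtain a bound of order $1/n$ with an explicit constant (Theorem \ref{ThMain}). For $e\geq 3$ this replaces the excess $1$ in the bound for linear codes by a positive power of $n$ (Corollary \ref{CorLinear}). It also answers Etzion's question, for each even $d\geq10$, in all but finitely many dimensions (Corollary \ref{CorDPL}). The distances $5$, $6$ and $8$ are not covered.

Our starting point is that of Chen, Huang and Luo. The codewords at distance $e+1$ from a point partition the directions at that point. This forces a congruence modulo $e+1$, which is then compared with a second moment \cite[Section 3]{CHLb}. For $e=2$, a congruence of this kind appears in \cite{LZ20}. The method of counting pairs of codewords by removing two repeated directions is taken from \cite[Section 3]{CHLa}, and Lemma \ref{LemRank} is due to the same authors. Counting uncovered neighbours is the idea behind Johnson's bound \cite{Joh62}. We add the control of uncovered points, the treatment of even distances, and arguments for the critical residue classes which remain valid in the presence of uncovered points (Lemmas \ref{LemZero} and \ref{LemNeighbours}). Theorem \ref{ThCHL} is used only to include finitely many small dimensions.\\

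The paper is arranged as follows. In Section \ref{SecMoments} we reduce both parities of $d$ to one setting, derive the congruence (Lemma \ref{LemCong}) and estimate the moments involved (Lemmas \ref{LemMeans} and \ref{LemPairs}). In Section \ref{SecMain} we treat the residue classes in four cases (Propositions \ref{PropGeneric}--\ref{PropLast}) and deduce the main theorem. In Section \ref{SecCover} we pass from packings to coverings (Theorem \ref{ThCover}).

\section{Even codes and some estimates for the total defect}\label{SecMoments}

From now on
$$d=2e+2-\kappa,\qquad e\geq3,\qquad \kappa\in\{0,1\},\qquad M=2n+\kappa,$$
and $\rho\in\{0,\ldots,e\}$ is the residue of $-M$ modulo $e+1$. The constants implied by $O(\cdot)$ depend only on $e$, and $n$ is assumed to be large with respect to $e$.

\subsection{Reduction to even codes}

Let $\Gamma=\Z^n$ if $\kappa=0$ and $\Gamma=\Z^n\times\Z_2$ if $\kappa=1$, with the Lee weight. The $M$ elements of weight $1$ are called \emph{directions}. When $\kappa=1$, one of them is an involution, denoted by $*$. Each $u\in\Gamma$ is a sum of $|u|$ directions in a unique way, and we identify $u$ with this multiset. We write $v\preceq u$ for inclusion of multisets. For $u,v\in\Gamma$ this is equivalent to $|v|+|u-v|=|u|$. Expressions such as $2a+3a'\preceq u$, with $a$ and $a'$ directions, always denote inclusions of multisets. For a direction $a$, we have $|u-a|=|u|-1$ if $a\preceq u$, and $|u-a|=|u|+1$ otherwise.

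The \emph{type} of $u$ is the partition of $|u|$ formed by its multiplicities. Let $t_j(u)$ be the number of directions of multiplicity at least $j$ in $u$, and let $s(u)=t_1(u)$. The \emph{defect} of $u$ is
$$\Delta(u)=|u|-s(u)=\sum_{j\geq2}t_j(u).$$
It is monotone under inclusion. A type with $s$ parts contains $O(M^s)$ elements.

Let $\Sigma_j$ be the set of elements of weight $j$, let $\sigma_j=\#\Sigma_j$, and put $N=\sigma_e+\sigma_{e-2}+\cdots$. Since
$$\sum_j\sigma_jz^j=\Big(\frac{1+z}{1-z}\Big)^n(1+z)^\kappa=\exp\Big(Mz-\frac{\kappa z^2}{2}+\frac{Mz^3}{3}-\cdots\Big),$$
for $j\leq e+2$ we have
\begin{equation}\label{EqShell}
\sigma_j=\frac{M^j}{j!}\big(1+O(M^{-2})\big),\qquad N=\frac{M^e}{e!}\big(1+O(M^{-2})\big).
\end{equation}

\begin{definition}
An \emph{even code} is a periodic set $C\subseteq\Gamma$ of elements of even weight, at mutual distance at least $2e+2$. For $i=0,1$, let $\Gamma_i$ be the set of elements of weight congruent to $e+i$ modulo $2$. A codeword $c$ \emph{covers} $y\in\Gamma_0$ if $|c-y|\leq e$. A point of $\Gamma_0$ which is not covered is a \emph{hole}.
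\end{definition}

The \emph{density} of a periodic family of objects is their number in a period divided by the number of elements of even weight in that period. We write $\av{\varphi}$ for the mean of a periodic function $\varphi$ over its domain, which will be $\Gamma_0$ or $\Gamma_1$. Let $\delta$ be the density of the even code $C$ and $\eps$ the density of its holes. No point is covered twice, so $\delta N=1-\eps$. We abbreviate
$$\omega=M^{-2}+\eps .$$

\begin{lemma}\label{LemReduction}
If $\eps\geq\eps_0$ for every even code in $\Gamma$, then $\gamma_d(C)\geq\eps_0$ for every code $C$ of distance $d$ in $\Z^n$.
\end{lemma}

\begin{proof}
The set $(C\cap[-L,L]^n)+(2L+d)\Z^n$ is a periodic code of distance $d$. Its density tends to $\dens(C)$ along a sequence of values of $L$, so we may assume that $C$ is periodic. If $\kappa=1$, we append a parity bit. This gives an even code with $\delta=\dens(C)$, and $N=k(n,e)$. If $\kappa=0$, we add $(1,0,\ldots,0)$ to each codeword of odd weight. Codewords of different parity were at distance at least $2e+3$, so we obtain an even code, with $\delta=2\dens(C)$. The double ball has $N$ points of each parity. In both cases $\delta N=V(n,d)\dens(C)$.
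\end{proof}

Until the end of the proof of Proposition \ref{PropLast}, $C$ denotes an even code.

\subsection{A congruence for the total defect}

For $x\in\Gamma_1$ and $y\in\Gamma_0$ put
$$K(x)=\{u\in\Sigma_{e+1}:x+u\in C\},\qquad L(y)=\{v\in\Sigma_{e+2}:y+v\in C\}.$$
If $p\preceq v\in L(y)$ and $|p|=2$, then $y+v$ covers $y+p$. Hence distinct members of $L(y)$ have no common sub-multiset of size $2$. In particular,
\begin{equation}\label{EqL}
\sum_{v\in L(y)}t_2(v)\leq M .
\end{equation}

For a function $g$ on $\Sigma_{e+1}$ which depends only on the type, let $\widehat g(x)=\sum_{u\in K(x)}g(u)$. The \emph{total defect} is $W=\widehat\Delta$. We also put $P=\widehat{t_2}$ and $H=W-P\geq0$. Let $h(x)$ be the number of holes adjacent to $x$, so that $\av h=M\eps$. We call $x$ \emph{interior} if it is within distance $e-1$ of a codeword, and \emph{exterior} otherwise. Let $I$ be the indicator function of the exterior points.

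\begin{lemma}\label{LemCong}
If $x$ is interior, then $K(x)=\emptyset$. If $x$ is exterior, then no two members of $K(x)$ share a direction, and
$$M=h(x)+\sum_{u\in K(x)}s(u),\qquad W(x)\equiv\rho+h(x)\pmod{e+1}.$$
\end{lemma}

\begin{proof}
The first claim follows from the minimum distance. If $x$ is exterior, a codeword $x+u$ covers $x+a$ if and only if $u\in K(x)$ and $a\preceq u$. This gives the disjointness and the equality. The congruence follows from $s(u)=e+1-\Delta(u)$.
\end{proof}

\begin{lemma}\label{LemQuad}
If integers $z$, $p\geq0$ and $h\geq0$ satisfy $z+p\equiv\rho+h\pmod{e+1}$, then
$$(z-\rho)(z-\rho-e-1)\geq-e(p+h).$$
\end{lemma}

\begin{proof}
We may assume that $j=z-\rho$ lies in $\{1,\ldots,e\}$. Since $h-p\equiv j \pmod{e+1}$, we have $p+h\geq\min\{j,e+1-j\}\geq j(e+1-j)/e$.
\end{proof}

\begin{lemma}\label{LemMeans}
We have $\av I=1-e/M+O(\omega)$. Let $g=O(1)$ take the values $0$, $1$, $g_{22}$ and $g_3$ on the types $(1^{e+1})$, $(2,1^{e-1})$, $(2,2,1^{e-3})$ and $(3,1^{e-2})$, respectively. Then
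\begin{equation}\label{EqMean}
\av{\widehat g}=e+\frac eM\Big(-(e-1+\kappa)+\frac{g_{22}-2}{2}(e-1)(e-2)+(g_3-1)(e-1)\Big)+O(\omega).
\end{equation}
In particular $\av W=e-\kappa e/M+O(\omega)$, $\av P=e+O(M^{-1}+\eps)$ and $\av H=O(M^{-1}+\eps)$.
\end{lemma}

\begin{proof}
The interior points have density $\delta(\sigma_{e-1}+\sigma_{e-3}+\cdots)$, and (\ref{EqShell}) gives the first claim. Next, $\av{\widehat g}=\delta\sum_{u\in\Sigma_{e+1}}g(u)$. For $g=t_2$, the sum counts the pairs $(z,a)$ with $z\in\Sigma_{e-1}$, $a\neq *$ and $-a\not\preceq z$, through $u=z+2a$. All but a fraction $O(M^{-1})$ of the elements $z$ consist of $e-1$ distinct directions other than $*$. So the sum is $\sigma_{e-1}(M-\kappa-e+1+O(M^{-1}))$, which proves (\ref{EqMean}) for $g=t_2$.

In general $g-t_2$ vanishes when $\Delta\leq1$. Up to factors $1+O(M^{-1})$, the two types of defect $2$ contain $M^{e-1}/(2(e-3)!)$ and $M^{e-1}/(e-2)!$ elements. The types of larger defect contain $O(M^{e-2})$ elements. This proves (\ref{EqMean}).
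\end{proof}

\subsection{Pairs of codewords at distance $2e+2$}

For functions $g,g'$ of the type, let $\Pi(g,g')$ be the mean of $\sum g(u)g'(u')$, where the sum runs over the ordered pairs of distinct $u,u'\in K(x)$. Thus
$$\av{(\widehat g)^2}=\av{\widehat{g^2}}+\Pi(g,g).$$
For a partition $\lambda$ of $2e+2$, let $\alpha_\lambda$ be the density of the pairs $(c,\ell)$ with $c,c+\ell\in C$ and $\ell$ of type $\lambda$. Let $r_i(w)$ be the number of sub-multisets of size $i$ of a multiset $w$. For $\ell$ of type $\lambda$ and $j,j'\geq2$, define
$$\phi_{jj'}(\lambda)=\sum r_{e+1-j}(\ell-ja-j'a'),\qquad \psi_{jj'}(\lambda)=\sum r_{e+2-j-j'}(\ell-ja-j'a').$$
Both sums run over the ordered pairs of directions $(a,a')$, possibly equal, with $ja+j'a'\preceq\ell$.

\begin{lemma}\label{LemPairs}
The following statements hold.
\begin{itemize}
\item[i)] $\Pi(g,g')=\sum_\lambda\alpha_\lambda\sum_{u\preceq\ell,\,|u|=e+1}g(u)g'(\ell-u)$, where $\ell$ has type $\lambda$. In particular $\Pi(t_j,t_{j'})=\sum_\lambda\alpha_\lambda\phi_{jj'}(\lambda)$.
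\item[ii)] If the elements of type $\lambda$ contain a multiset of size at most $e+2$ and defect at least $i$, then $\alpha_\lambda=O(M^{2-i})$.
\item[iii)] There are non-negative numbers $\beta_{22},\beta_{23}=O(M\eps)$ such that
\begin{align*}
\sum_\lambda\alpha_\lambda\psi_{22}(\lambda)&=e(e-1)\Big(1-\frac{2e-3+2\kappa}{M}\Big)-\beta_{22}+O(\omega),\\
\sum_\lambda\alpha_\lambda\psi_{23}(\lambda)&=\frac{e(e-1)(e-2)}{M}-\beta_{23}+O(\omega).
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
If $u\neq u'$ belong to $K(x)$, then $\ell=u-u'$ has weight at least $2e+2$. Hence it has weight exactly $2e+2$, and $u\preceq\ell$. The triple $(x,u,u')$ can be recovered from $(x+u',\ell,u)$, and every triple $(c,\ell,u)$ with $c,c+\ell\in C$, $|\ell|=2e+2$, $u\preceq\ell$ and $|u|=e+1$ arises in this way. This proves i).

Let $c\in C$ and $v\in\Sigma_{e+2}$. The point $c+v$ is either a hole or is covered by a unique codeword $c+\ell$. In the second case $\ell\neq0$, so $|\ell|=2e+2$ and $v\preceq\ell$. Therefore, for every function $F\geq0$ of the type,
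\begin{equation}\label{EqCovering}
\sum_\lambda\alpha_\lambda\sum_{v\preceq\ell,\,|v|=e+2}F(v)=\delta\sum_{v\in\Sigma_{e+2}}F(v)-\beta,
\end{equation}
where $\beta\geq0$ is the mean of the function which equals $\sum_{v\in L(y)}F(v)$ at a hole $y$ and $0$ elsewhere. Taking for $F$ the indicator function of $\Delta\geq i$, we obtain ii).

For iii), let $F(v)$ be the number of pairs $(a,a')$ with $ja+j'a'\preceq v$. The left side of (\ref{EqCovering}) becomes $\sum_\lambda\alpha_\lambda\psi_{jj'}(\lambda)$, and $\beta=O(M\eps)$ by (\ref{EqL}). The sum $\sum_vF(v)$ counts the triples $(z,a,a')$ with $|z|=e+2-j-j'$, $a,a'\neq*$, $a'\neq-a$ and $-a,-a'\not\preceq z$. If $z$ involves $m$ directions other than $*$, there are $(2n-m)^2-(2n-2m)$ such pairs $(a,a')$. Hence the sum equals $\sigma_{e-2}(M^2-(2e-3+2\kappa)M+O(1))$ for $(j,j')=(2,2)$, and $\sigma_{e-3}(M^2+O(M))$ for $(j,j')=(2,3)$. Now apply (\ref{EqShell}).
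\end{proof}

The next lemma appears in both \cite{CHLa} and \cite{CHLb}. We include the short proof.

\begin{lemma}\label{LemRank}
If $w$ is a multiset of size $m\geq2i+1$, then $(i+1)r_{i+1}(w)\leq(m-i)r_i(w)$.
\end{lemma}

\begin{proof}
Let $w_a$ be the multiplicities of $w$, and let $G(z)=\prod_a(1+z+\cdots+z^{w_a})=\sum_ir_i(w)z^i$. Denote by $w^a$ the multiset $w$ with all copies of $a$ removed. The coefficient of $z^i$ in $mG-(1+z)G'$ is
$$(m-i)r_i(w)-(i+1)r_{i+1}(w)=\sum_a\sum_{j=0}^{w_a-1}(w_a-1-2j)\,r_{i-j}(w^a).$$
Pair $j$ with $j'=w_a-1-j$, where $j<j'$. The sequence $r_\bullet(w^a)$ is symmetric and unimodal, being a convolution of such sequences. Since $(i-j)+(i-j')\leq m-w_a$, we have $r_{i-j}(w^a)\geq r_{i-j'}(w^a)$. So each pair contributes a non-negative amount.
\end{proof}

For $|w|=2e-2$ the lemma gives $r_{e-1}\leq\frac e{e-1}r_{e-2}$, and for $|w|=2e-3$ it gives $r_{e-1}=r_{e-2}\leq\frac{e}{e-2}r_{e-3}$. Thus
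\begin{equation}\label{EqPhiPsi}
\phi_{22}\leq\frac e{e-1}\psi_{22},\qquad \phi_{23}\leq\frac e{e-2}\psi_{23}.
\end{equation}
We call $\lambda$ \emph{negligible} if it satisfies the hypothesis of Lemma \ref{LemPairs} ii) with $i=4$. For $e\geq4$, every type which contains six elements in at most two directions is negligible. Lemma \ref{LemPairs} now yields the following corollary.

\begin{corollary}\label{CorPi}
We have
$$\Pi(t_2,t_2)\leq e^2-\frac{e^2(2e-3+2\kappa)}M+O(\omega),\qquad\Pi(t_2,t_3)\leq\frac{e^2(e-1)}M+O(\omega).$$
If $e\geq4$, $j,j'\geq2$ and $j+j'\geq6$, then $\Pi(t_j,t_{j'})=O(M^{-2})$.
\end{corollary}

\section{Lower bounds for the gap and non-existence results for dense Lee codes}\label{SecMain}

To first order, the total defect has mean $e$ and variance about $e$. This is incompatible with Lemma \ref{LemCong} in the absence of holes, unless $\rho$ is $0$, $e-1$ or $e$. We treat the other residues first.

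\subsection{The case $1\leq\rho\leq e-2$}

\begin{proposition}\label{PropGeneric}
If $1\leq\rho\leq e-2$, then $\displaystyle\eps\geq\frac{\rho(e-1-\rho)}{eM}-O(M^{-2})$.
\end{proposition}

\begin{proof}
By Lemmas \ref{LemCong} and \ref{LemQuad}, we have $(P-\rho)(P-\rho-e-1)\geq-e(H+h)$ at exterior points. This also holds at interior points, where $P=0$. By Lemma \ref{LemMeans} and Corollary \ref{CorPi}, $\av{P^2}\leq e^2+e+O(M^{-1}+\eps)$. Taking means, we obtain
$$-eM\eps\leq e^2+e-(2\rho+e+1)e+\rho(\rho+e+1)+O(M^{-1}+\eps).$$
The main term on the right equals $-\rho(e-1-\rho)$.
\end{proof}

\subsection{The case $\rho=e-1$}

In this case and the next, the main term above vanishes and the terms of order $1/M$ decide.

\begin{proposition}\label{PropMinusOne}
If $e\geq4$ and $\rho=e-1$, then $\eps\geq(e-2)(e-\kappa)M^{-2}-O(M^{-3})$.
\end{proposition}

\begin{proof}
By (\ref{EqMean}) with $g_{22}=g_3=4$, we have $\av{\widehat{\Delta^2}}=e+(e^2(e-1)-\kappa e)/M+O(\omega)$. By Corollary \ref{CorPi},
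$$\Pi(\Delta,\Delta)=\Pi(t_2,t_2)+2\Pi(t_2,t_3)+O(M^{-2})\leq e^2+\frac{e^2(1-2\kappa)}M+O(\omega).$$
Hence $\av{W^2}\leq e^2+e+(e^3-\kappa e(2e+1))/M+O(\omega)$. At exterior points, $(W-e+1)(W-2e)\geq-eh$ by Lemmas \ref{LemCong} and \ref{LemQuad}. At interior points, $W=0$. Therefore
\begin{align*}
-eM\eps&\leq\av{W^2}-(3e-1)\av W+2e(e-1)\av I\\
&\leq\frac{e^3-\kappa e(2e+1)+\kappa e(3e-1)-2e^2(e-1)}M+O(\omega)\\
&=-\frac{e(e-2)(e-\kappa)}M+O(\omega).\qedhere
\end{align*}
\end{proof}

\subsection{The case $\rho=0$}

Here we replace $W$ by $P-eH$, which is congruent to $W$ modulo $e+1$. The negative coefficient calls for a lower bound on $\Pi(t_2,t_3)$, which is contained in the next lemma.

\begin{lemma}\label{LemZero}
If $e\geq4$ and $\lambda$ is not negligible, then
$$\phi_{22}(\lambda)-2e\,\phi_{23}(\lambda)\leq\frac e{e-1}\psi_{22}(\lambda)-\frac{e(2e-1)}{e-2}\psi_{23}(\lambda).$$
\end{lemma}

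\begin{proof}
Let $\ell$ have type $\lambda$. By (\ref{EqPhiPsi}), the inequality holds provided that
\begin{equation}\label{EqRatio}
r_{e-1}(w)\geq\frac{2e-1}{2(e-2)}\,r_{e-3}(w)
\end{equation}
for each $w=\ell-2a-3a'$ with $2a+3a'\preceq\ell$. Since $\lambda$ is not negligible, we have $a\neq a'$, neither $a$ nor $a'$ occurs in $w$, and the multiplicities of $w$ are at most $2$. If $w$ has type $(1^{2e-3})$, then $r_{e-1}/r_{e-3}=e/(e-2)$ and (\ref{EqRatio}) holds. Otherwise $\ell$ contains a multiset of type $(3,2,2)$, which has size $7$ and defect $4$. This forces $e=4$, so $w$ has type $(2,1,1,1)$ or $(2,2,1)$. For the first type $(r_3,r_1)=(7,4)$, and (\ref{EqRatio}) holds.

For the second type $\lambda=(3,2,2,2,1)$, and we check the lemma directly. Six pairs $(a,a')$ leave a multiset $\ell-2a-2a'$ of type $(2,2,1,1)$, for which $(r_3,r_2)=(10,8)$. The other six leave the type $(3,2,1)$, for which $(r_3,r_2)=(6,5)$. Hence $\phi_{22}=96$ and $\psi_{22}=78$. Three pairs leave a multiset $\ell-2a-3a'$ of type $(2,2,1)$, for which $(r_3,r_1)=(5,3)$. Hence $\phi_{23}=15$ and $\psi_{23}=9$. The inequality reads $-24\leq-22$.
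\end{proof}

\begin{proposition}\label{PropZero}
If $e\geq4$ and $\rho=0$, then $\eps\geq cM^{-2}$, where $c>0$ depends only on $e$.
\end{proposition}

\begin{proof}
Let $g=t_2-e(\Delta-t_2)$, so that $\widehat g=P-eH$. By Lemmas \ref{LemCong} and \ref{LemQuad}, $\widehat g\,(\widehat g-e-1)\geq-eh$ at every point. The function $g$ has $(g_{22},g_3)=(2,1-e)$, and $g^2$ has the values $(4,(e-1)^2)$ on the same types. So (\ref{EqMean}) gives
$$\av{\widehat{g^2}}-(e+1)\av{\widehat g}=-e^2+\frac{e^2(e-1+\kappa)+2e(e+1)(e-1)^2}M+O(\omega).$$
By Corollary \ref{CorPi}, Lemma \ref{LemZero} and Lemma \ref{LemPairs},
\begin{align*}
\Pi(g,g)&=\Pi(t_2,t_2)-2e\,\Pi(t_2,t_3)+O(M^{-2})\\
&\leq e^2-\frac{e^2(2e-3+2\kappa)+e^2(e-1)(2e-1)}M+O(M^{-2}+M\eps).
\end{align*}
Adding the two estimates, we find
$$-eM\eps\leq\av{\widehat g\,(\widehat g-e-1)}\leq-\frac{e(e-2)+\kappa e^2}M+O(M^{-2}+M\eps).$$
Since $e(e-2)>0$, the proposition follows.
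\end{proof}

\subsection{The case $\rho=e$}

Now the mean of $W$ lies in the permitted residue class, and a different argument is needed. Put $f=W-eI$, and write $f=f_+-f_-$ with $f_\pm=\max\{\pm f,0\}$. If $x$ is exterior and $h(x)=0$, then $W(x)\geq e$ by Lemma \ref{LemCong}. Therefore
\begin{equation}\label{EqFminus}
f_-\leq e\min\{h,1\}.
\end{equation}
If there are few holes, the variance of $W$ can thus come only from rare points at which $W$ has order $M$. We exclude such points by looking at their neighbours. For $y\in\Gamma_0$ define
$$T(y)=\sum_{v\in L(y)}t_3(v),\qquad\eta(y)=\sum_ah(y+a),\qquad R(y)=e(e+2)T(y)+e\,\eta(y)+e(e+1),$$
where $a$ runs over the directions. Note that $\av\eta=M^2\eps$.

\begin{lemma}\label{LemNeighbours}
Let $\rho=e$, and let $y+b\in C$ with $|b|=e$. Then
$$\sum_af_+(y+a)\leq M\Delta(b)-\sum_{v\in L(y)}(\Delta(v)-1)\,t_2(v)+R(y),$$
and every term of the sum over $L(y)$ is non-negative.
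\end{lemma}

\begin{proof}
The last claim holds because $t_2(v)=0$ when $\Delta(v)=0$. The point $y+a$ is exterior exactly when $a\not\preceq b$, which happens for at least $M-e$ directions. For such $a$, the set $K(y+a)$ consists of $b-a$ and of the elements $v-a$ with $a\preceq v\in L(y)$.

We have $\Delta(b-a)=\Delta(b)$ unless $-a\preceq b$, in which case $\Delta(b-a)=\Delta(b)+1$. So the elements $b-a$ contribute at most $M\Delta(b)+e$ to $\sum_aW(y+a)$. An element $v\in L(y)$ contributes at most
$$\sum_{a\preceq v}\Delta(v-a)=s(v)\Delta(v)-t_2(v)=e\,t_2(v)-(\Delta(v)-1)t_2(v)+s(v)(\Delta(v)-t_2(v)),$$
where we used $s(v)=e+2-\Delta(v)$. The last term is at most $(e+2)e\,t_3(v)$. We sum over $v$, apply (\ref{EqL}) and subtract $e(M-e)$. This gives
$$\sum_af(y+a)\leq M\Delta(b)-\sum_{v\in L(y)}(\Delta(v)-1)t_2(v)+e(e+2)T(y)+e(e+1).$$
Finally, $\sum_af_-(y+a)\leq e\,\eta(y)$ by (\ref{EqFminus}).
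\end{proof}

\begin{lemma}\label{LemT}
We have $\av{T^2}=O(1)$.
\end{lemma}

\begin{proof}
For each direction $a$, at most one $v\in L(y)$ contains $3a$. Also $\av T\leq\delta M\sigma_{e-1}=O(1)$. So it suffices to show, for fixed $a\neq a'$, that the points $y$ having members $v=3a+z$ and $v'=3a'+z'$ in $L(y)$ have density $O(M^{-2})$. Here $|z|=|z'|=e-1$. Put $c=y+v$ and $c'=y+v'$. The pair $(c',z')$ determines $y$. Hence the points with $\Delta(z')\geq1$ have density $O(\delta M^{e-2})=O(M^{-2})$. These include all points with $v=v'$.

For the remaining points, $v\neq v'$ and $z'$ consists of $e-1\geq2$ distinct directions. One of them, say $b$, does not occur in $v$, because $v$ and $v'$ have no common sub-multiset of size $2$. The point
$$y'=y+3a+b=c'-3a'+3a-(z'-b)$$
is determined by $c'$ and $z'-b\in\Sigma_{e-2}$. Moreover $c-y'=z-b$ has weight $e$ and contains $-b$. So $c$ is the unique codeword covering $y'$, and there are at most $e$ choices for $b$. These points have density at most $e\delta\sigma_{e-2}=O(M^{-2})$.
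\end{proof}

\begin{lemma}\label{LemVariance}
If $\rho=e$ and $\eps\leq M^{-2}$, then $\av{f_+}=O(M^{-1})$ and $\av{f_+^2}\geq2-O(M^{-1})$.
\end{lemma}

\begin{proof}
By (\ref{EqFminus}), both $\av{f_-}$ and $\av{f_-^2}$ are $O(M^{-1})$. By Lemma \ref{LemMeans}, $\av f=O(M^{-1})$, which proves the first claim. Since $\av{W^2}\geq\av{P^2}\geq\av P+\Pi(t_2,t_2)$, the same lemma gives
$$\av{f^2}\geq e+\Pi(t_2,t_2)-e^2-O(M^{-1}).$$
By Lemma \ref{LemPairs} iii), $\sum_\lambda\alpha_\lambda\psi_{22}(\lambda)=e(e-1)+O(M^{-1})$.

Let $e\geq4$. Every type of defect at least $3$ has $\alpha_\lambda=O(M^{-1})$ by Lemma \ref{LemPairs} ii). The only other type with $\psi_{22}\neq0$ is $(2,2,1^{2e-2})$, for which $\phi_{22}/\psi_{22}=e/(e-1)$. Thus $\Pi(t_2,t_2)\geq e^2-O(M^{-1})$.

Let $e=3$. The types which contain $(3,2)$ or $(4)$ have $\alpha_\lambda=O(M^{-1})$. The other types with $\psi_{22}\neq0$ are $(2,2,1^4)$, $(2,2,2,1,1)$ and $(2,2,2,2)$. For them $\phi_{22}/\psi_{22}$ equals $3/2$, $4/3$ and $3/2$. Thus $\Pi(t_2,t_2)\geq8-O(M^{-1})$.

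In both cases $\av{f^2}\geq2-O(M^{-1})$.
\end{proof}

\begin{proposition}\label{PropLast}
If $\rho=e$, then $\eps\geq cM^{-2}$, where $c>0$ depends only on $e$.
\end{proposition}

\begin{proof}
We may assume that $\eps\leq M^{-2}$. By Lemma \ref{LemVariance} there is $\theta\in(0,1/2]$, depending only on $e$, with $\theta M\av{f_+}\leq1$. Call $x$ \emph{heavy} if $f(x)>\theta M$. The other points contribute at most $1$ to $\av{f_+^2}$, and $f\leq eM$ everywhere. Hence the heavy points have density at least $(1-O(M^{-1}))/(eM)^2$. It suffices to prove that their density is $O(M^{-3}+\eps)$.

Let $X(x)$ be the number of members of $K(x)$ of defect $1$. If $e=3$, let $Z(x)$ be the number of members of type $(2,2)$. If $e\geq4$, let $Z=0$. Write $W=X+2Z+U$. Then $U=\widehat g$, where $g$ is supported on types of defect at least $2$, and on types with a part at least $3$ when $e=3$. A disjoint union of two such multisets contains a multiset of size at most $e+2$ and defect $3$. So $\Pi(g,g)=O(M^{-1})$ by Lemma \ref{LemPairs}. Also $\av{\widehat{g^2}}=O(M^{-1})$, and therefore $\av{U^2}=O(M^{-1})$. By Markov's inequality, the points with $U+h\geq\theta M/10$ have density $O(M^{-3}+\eps)$. It remains to consider the set $\Omega$ of heavy points with $U+h<\theta M/10$.

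Call $y\in\Gamma_0$ \emph{bad} if it is at distance exactly $e$ from a codeword and $R(y)>\theta M$. We claim that each $x\in\Omega$ has at least $\theta M/10$ bad neighbours. Let $D$ be the number of neighbours $y$ of $x$ which are covered by a codeword $y+b$ with $\Delta(b)=0$. Here $|b|=e$, since $x$ is exterior. These neighbours are bad, because Lemma \ref{LemNeighbours} gives $R(y)\geq f(x)$. So we may suppose that $D<\theta M/10$.

A member of $K(x)$ of defect $0$ accounts for $e+1$ of these neighbours, and a member of defect $1$ accounts for one. In particular $X\leq D$. For $e\geq4$ we get $W=X+U<\theta M/5$, which is impossible at a heavy point. For $e=3$, Lemma \ref{LemCong} gives $M\leq h+U+3D+2Z$, and so $2Z\geq4M/5$. Let $y=x+a$ be one of the $2Z$ neighbours with $a\preceq u$ for some $u\in K(x)$ of type $(2,2)$. It is covered by $y+b$, where $b=u-a$ has defect $1$. Each of the other $Z-1$ members $u'$ of type $(2,2)$ gives an element $v=u'-a\in L(y)$ with $(\Delta(v)-1)t_2(v)\geq2$. By Lemma \ref{LemNeighbours},
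$$2Z-3\leq f(x)\leq M-2(Z-1)+R(y).$$
Thus $R(y)\geq3M/5-5>\theta M$, and $y$ is bad. This proves the claim.

Let $y$ be bad. Since $M$ is large, one of $e(e+2)T(y)$ and $e\,\eta(y)$ exceeds $R(y)/3>\theta M/3$. By Lemma \ref{LemNeighbours},
$$\sum_af_+(y+a)\leq eM+R(y)=O(R(y))=O\big(T(y)^2/M+\eta(y)\big).$$
We sum this over the bad points and apply Lemma \ref{LemT}. Each $x\in\Omega$ contributes at least $\theta M\cdot\theta M/10$ to the left side. Hence $M^2$ times the density of $\Omega$ is $O(M^{-1}+M^2\eps)$, as required.
\end{proof}

If $d=7$, then $e=3$ and $M$ is odd, so $\rho\in\{1,3\}$. If $d\geq9$, then $e\geq4$. In both situations Propositions \ref{PropGeneric}--\ref{PropLast} cover every residue. Together with Lemma \ref{LemReduction} they give our main result.

\begin{theorem}\label{ThMain}
Let $d=7$ or $d\geq9$, and write $d=2e+2-\kappa$ with $\kappa\in\{0,1\}$. There are positive constants $c_d$, $c_d'$ and $n_d$ such that every code $C\subseteq\Z^n$ of distance $d$ with $n\geq n_d$ satisfies
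$$\dens(C)\leq\frac{1-c_d/n^2}{V(n,d)} .$$
Moreover, if the residue $\rho$ of $-(2n+\kappa)$ modulo $e+1$ satisfies $1\leq\rho\leq e-2$, then
$$\gamma_d(C)\geq\frac{\rho(e-1-\rho)}{2en}-\frac{c_d'}{n^2}.$$
\end{theorem}

\begin{corollary}\label{CorLinear}
For each $e\geq3$ there is $c>0$ with the following property. Let $n\geq3$ and let $C\subseteq\Z^n$ be a code of distance $2e+1$. Put $i=2$ if $2n\equiv0,\pm1\pmod{e+1}$, and $i=1$ otherwise. Then $\gamma_{2e+1}(C)\geq c/n^i$. If $C$ is linear, then
$$[\Z^n:C]\geq k(n,e)+c\,n^{e-i}.$$
\end{corollary}

\begin{proof}
For $\kappa=1$, the residues $\rho=0,e,e-1$ correspond to $2n\equiv-1,0,1 \pmod{e+1}$. So the bound for the gap follows from Theorem \ref{ThMain} for large $n$. For the finitely many remaining $n$ it follows from Theorem \ref{ThCHL}, after decreasing $c$. For a linear code with gap $\gamma$, the index is $k(n,e)/(1-\gamma)\geq k(n,e)(1+\gamma)$. Since $k(n,e)$ is at least a constant times $n^e$, a further decrease of $c$ gives the last claim.
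\end{proof}

\begin{corollary}\label{CorDPL}
Let $d\geq10$ be even and let $n\geq n_d$. There is no diameter perfect Lee code of distance $d$, linear or not, in $\Z^n$ or in $\Z_q^n$ with $q\geq d$.
\end{corollary}

\begin{remark}
The constants in Theorem \ref{ThMain} can be computed from the proofs, but we have not done so. We do not claim that the exponents are optimal. For $d=8$ only the residues $\rho=0$ and $\rho=2$ occur, and the proofs for these residues need $e\geq4$.
\end{remark}

\section{Beyond packings: coverings by Lee balls}\label{SecCover}

The argument of Proposition \ref{PropGeneric} can be adapted to overlapping balls. In this section $\kappa=1$.

\begin{theorem}\label{ThCover}
For each $e\geq3$ there is $c>0$ with the following property. If $n$ is large, $2n\not\equiv0,\pm1\pmod{e+1}$ and $C+B^n(e)=\Z^n$, then $\dens(C)\geq(1+c/n)/k(n,e)$.
\end{theorem}

\begin{proof}
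The set $(C\cap[-L-e,L+e]^n)+(2L+1)\Z^n$ is a periodic covering, of density at most $\dens(C)+o(1)$ as $L\to\infty$. So we may assume that $C$ is periodic. We append a parity bit, and define $\delta$, $K(x)$ and interior points as before. Now every point of $\Gamma_0$ is covered. Write $\delta N=1+\eps$. We may assume that $\eps\leq1$, and we put $\omega'=M^{-1}+M\eps$.

Call $y\in\Gamma_0$ \emph{irregular} if it is covered more than once. The pairs $(y,c)$ in which $c$ covers an irregular point $y$ have density at most $2\eps$. Let $K'(x)$ be the set of those $u\in K(x)$ for which no point $x+a$ with $a\preceq u$ is irregular. No two members of $K'(x)$ share a direction, and $\av{\#(K\setminus K')}\leq2M\eps$. Put
$$W'(x)=\sum_{u\in K'(x)}\Delta(u),\qquad h'(x)=M-\sum_{u\in K'(x)}s(u)\geq0,$$
and let $X(x)$ be the number of members of $K'(x)$ of defect $1$. Then $W'\equiv\rho+h'\pmod{e+1}$. At exterior points $h'\leq(e+1)\#(K\setminus K')$, and the interior points have density $O(M^{-1})$. Counting types as in Lemma \ref{LemMeans}, we have $\av X=e+O(\omega')$ and $\av{W'-X}=O(M^{-1})$. By Lemma \ref{LemQuad},
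\begin{equation}\label{EqCoverLower}
\av{(X-\rho)(X-\rho-e-1)}\geq-O(\omega').
\end{equation}

To bound $\av{X(X-1)}$, consider the tuples $(x,u,u',b)$ in which $u=2a+z$ and $u'=2a'+z'$ are distinct members of $K'(x)$ of defect $1$, and $b$ is a direction of $z'$. Their density is $(e-1)\av{X(X-1)}$. Put $c=x+u$, $c'=x+u'$ and $y=x+2a+b$. Since $b$ does not occur in $u$, the element $c-y=z-b$ has weight $e$ and contains $-b$.

If $y$ is not irregular, then $(c',a,a',z'-b)$ determines $y$ and $c$, and leaves at most $e$ choices for $b$. These tuples have density at most $e\delta M^2\sigma_{e-2}=e^2(e-1)+O(\omega')$. If $y$ is irregular, then $(y,c,a)$ leaves at most $e$ choices for $b$. Each choice determines $x$, and $u'$ is the unique member of $K'(x)$ containing $b$. These tuples have density at most $2eM\eps$.

Hence $\av{X(X-1)}\leq e^2+O(\omega')$, and the left side of (\ref{EqCoverLower}) is at most $-\rho(e-1-\rho)+O(\omega')$. Since $1\leq\rho\leq e-2$, the quantity $\omega'$ is bounded below by a positive constant which depends only on $e$. This proves the theorem.
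\end{proof}

Applied to the kernel of a homomorphism from $\Z^n$ onto a finite abelian group, Theorem \ref{ThCover} gives a bound for the degree-diameter problem of Dougherty and Faber \cite{DF04}. In these dimensions it improves the bound $k(n,e)-1$ of \cite{CHLa}.

\begin{corollary}
For each $e\geq3$ there is $c>0$ with the following property. If $n$ is large and $2n\not\equiv0,\pm1\pmod{e+1}$, then an abelian Cayley graph of diameter at most $e$, defined by $n$ generators and their inverses, has at most $k(n,e)-c\,n^{e-1}$ vertices.
\end{corollary}

\end{document}
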